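# A short proof of the phase transition for Poisson tree frogs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Johnson and Junge showed that the frog model on the $d$-ary tree with $\operatorname{Poi}(\mu)$ sleeping frogs per site passes from transience to recurrence at a critical density between $Cd$ and $C'd\log d$. We give a short proof. Recurrence follows from one inequality for one number, with no nonbacktracking coupling, stochastic ordering or bootstrapping. The argument also bounds the critical density by $(d+2)\log 2$ for every $d\ge2$.

*MSC:* 60K35, 60J80, 60J10. *Keywords:* frog model, recurrence, transience, phase transition.

## 1. Introduction

We revisit the phase transition of the frog model on regular trees and show that its harder half, recurrence at high density, follows from Poisson thinning and Jensen's inequality.

Let $\mathbb T_d$ be the infinite tree with root $\varnothing$ in which every vertex has $d\ge2$ children. One frog is awake at the root, and each other vertex holds an independent $\operatorname{Poi}(\mu)$ number of sleeping frogs. Awake frogs follow independent discrete-time simple random walks and wake all frogs at the vertices they reach. A realization is *recurrent* if there are infinitely many visits to the root, and *transient* otherwise.

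With one frog per site, the model is recurrent on every lattice $\mathbb Z^d$ [9], whereas on $\mathbb T_d$ it is recurrent for $d=2$ and transient for $d\ge5$ [4]. For Poisson frogs on $\mathbb T_d$, Hoffman, Johnson and Junge [3] proved that there is a critical density $\mu_c(d)$ with $Cd<\mu_c(d)<C'd\log d$. Johnson and Junge [5] streamlined the argument and showed that $\mu_c(d)\le 2.28d$ for large $d$. Michelen and Rosenberg established recurrent phases on Galton–Watson trees [6] and on nonamenable trees of bounded degree [7]. All of these recurrence proofs on trees pass to a model with nonbacktracking frogs and then improve a lower bound by iteration.

We prove the theorem of [3] in the following stronger form.

**Theorem 1.** *For each $d\ge2$ there is a number $\mu_c(d)$ such that the frog model on $\mathbb T_d$ with $\operatorname{Poi}(\mu)$ frogs per site is a.s. transient for $\mu<\mu_c(d)$ and a.s. recurrent for $\mu>\mu_c(d)$. Moreover,*
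$$
\frac{(d-1)^2}{4d}\le\mu_c(d)\le\frac{d^2}{d-1}\log 2 .
$$
*In particular, $d/17<\mu_c(d)<3d\log d$.*

*Proof.* Adding sleeping frogs cannot remove visits to the root, so the probability of recurrence is nondecreasing in $\mu$. As in [3], we invoke the zero–one law [4, Theorem 4]: on $\mathbb T_d$, with any i.i.d. numbers of sleeping frogs, recurrence has probability $0$ or $1$. Hence a threshold $\mu_c(d)\in[0,\infty]$ exists. Propositions 3 and 6 give the bounds. $\square$

The zero–one law is the only result on the frog model that we quote, and it serves only to exclude an intermediate phase. Both propositions give almost sure conclusions without it. Section 2.3 compares our recurrence proof with earlier ones and records what it borrows from them. The transience proof is that of [3], slightly shortened.

### Further questions

Theorem 1 places all limit points of $\mu_c(d)/d$ in $[1/4,\log2]$.

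**Open question 2.** Does $\mu_c(d)/d$ converge as $d\to\infty$, and if so, to what?

## 2. Recurrence

We first outline the argument. Write $|x|$ for the distance from $x$ to the root and $\mathbb T_d(v)$ for the subtree consisting of $v$ and its descendants. A *ray from $v$* is an infinite path that starts at $v$ and always moves from parent to child. Put
$$
m=\mu\,\frac{d-1}{d^2}.
$$

Let $\xi$ be a ray from a vertex $v\ne\varnothing$. Wake the frogs on $\xi$, ignore every frog whose path does not lie entirely in $\mathbb T_d(v)$, and let $A(\xi)$ be the set of vertices that are eventually woken. We study the *weight* of this set,
$$
X(\xi)=m\sum_{x\in A(\xi)}d^{\,|v|-|x|}\in(0,\infty].
$$
By symmetry, all the $X(\xi)$ have the same law. Let $X$ have this law and, with $e^{-\infty}=0$, set
$$
b=\bigl(\mathbf E e^{-X}\bigr)^{1/d}\in[0,1].
$$

The ignored frogs supply the visits to the root. In Lemma 4 we use them to show that
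$$
\text{if } b=0,\text{ then the frog model is a.s. recurrent.}\tag{1}
$$
In Lemma 5 we split $A(\xi)$ among the children of $v$ and find that, if $b>0$,
$$
1\le e^{-m}\,\mathbf E\Bigl[\bigl(1+(1-b)b^K\bigr)^{d-1-K}\Bigr],
\qquad K\sim\operatorname{Bin}(d-1,\,1-e^{-m}).\tag{2}
$$
Finally, convexity and the binomial theorem (Lemma 7 in the Appendix) give
$$
\mathbf E\Bigl[\bigl(1+(1-b)b^K\bigr)^{d-1-K}\Bigr]<2
\qquad\text{when } b>0 \text{ and } e^{-m}=\tfrac12.\tag{3}
$$
These three statements yield the upper bound in Theorem 1.

**Proposition 3.** *If $\mu\ge\frac{d^2}{d-1}\log2$, then the frog model on $\mathbb T_d$ is a.s. recurrent.*

*Proof.* By monotonicity in $\mu$, we may assume $m=\log2$. If $b>0$, then (2) and (3) give $1<1$. So $b=0$, and (1) applies. $\square$

### 2.1. The set woken by a ray

Sample in advance the path that each sleeping frog will follow if woken. These paths form a Poisson point process $\Pi$ with intensity $\mu\sum_{x\ne\varnothing}\mathbf P_x$, where $\mathbf P_x$ is the law of simple random walk from $x$. The restrictions of $\Pi$ to disjoint sets of paths are independent. A Poisson variable of infinite mean is understood to be infinite.

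We need two elementary facts about simple random walk on $\mathbb T_d$. Say that a path *ends in* $\mathbb T_d(u)$ if it lies in $\mathbb T_d(u)$ from some time on.

- **(a)** A walk from $x\in\mathbb T_d(u)$ hits $u$ with probability $d^{\,|u|-|x|}$. This is the gambler's ruin formula.
- **(b)** Almost surely, a walk that ends in $\mathbb T_d(u)$ ends in the subtree of exactly one child of $u$, because it visits $u$ only finitely often. Iterating, a walk that starts outside $\mathbb T_d(u)$ and ends in it visits every vertex of a ray from $u$.

For $v\neq\varnothing$, let $\Pi_v$ consist of the paths of $\Pi$ that lie entirely in $\mathbb T_d(v)$. For a ray $\xi$ from $v$, we formally define $A(\xi)$ as the smallest set of vertices that contains $\xi$ and contains the range of every path of $\Pi_v$ starting in the set. Thus $A(\xi)$ is a function of $\xi$ and $\Pi_v$. If all vertices of $\xi$ are visited in the frog model, then so are all vertices of $A(\xi)$.

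Given rays $\xi$ from $v$ and $\xi'$ from $v'$, with $v,v'\neq\varnothing$, there is an isomorphism $\mathbb T_d(v)\to\mathbb T_d(v')$ taking $\xi$ to $\xi'$. Since all nonroot vertices have degree $d+1$, it takes the law of $\Pi_v$ to that of $\Pi_{v'}$. So $X(\xi)$ and $X(\xi')$ have the same law, as claimed above.

**Lemma 4.** *If $b=0$, then the frog model is a.s. recurrent.*

*Proof.* Condition on the path of the initial frog, which is independent of $\Pi$. By (b), it covers a ray $\xi$ from a child $v$ of the root, so all of $A(\xi)$ is visited. The paths of $\Pi$ that hit the root do not belong to $\Pi_v$, and hence are independent of $A(\xi)$. By (a), given $A(\xi)$, the number of them that start in $A(\xi)$ is Poisson with mean
$$
\mu\sum_{x\in A(\xi)}d^{-|x|}=\frac{\mu}{md}\,X(\xi).
$$
If $b=0$, this mean is a.s. infinite. $\square$

### 2.2. The inequality for $b$

**Lemma 5.** *If $b>0$, then (2) holds.*

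*Proof.* Fix a ray $\xi$ from $v\ne\varnothing$. Label the children of $v$ as $v_1,\dots,v_d$ with $v_1\in\xi$, and let $\xi_1$ be the part of $\xi$ from $v_1$ on. For $B\subseteq\mathbb T_d(v)$, write
$$
w(B)=m\sum_{x\in B}d^{\,|v|-|x|}.
$$

For $2\le i\le d$, let $\Gamma_i$ consist of the paths of $\Pi_v$ that start outside $\mathbb T_d(v_i)$ and end in it. The processes $\Gamma_2,\dots,\Gamma_d,\Pi_{v_1},\dots,\Pi_{v_d}$ are restrictions of $\Pi$ to disjoint sets, so they are independent.

A path from $x\in\mathbb T_d(v)\setminus\mathbb T_d(v_i)$ belongs to $\Gamma_i$ when it hits $v$, then avoids the parent of $v$ forever, and ends in the $i$th of the $d$ symmetric subtrees. By (a), this has probability $d^{\,|v|-|x|}\,(1-\frac1d)\,\frac1d$. Hence, for a fixed set $B\subseteq\mathbb T_d(v)\setminus\mathbb T_d(v_i)$,
$$
\mathbf P[\text{no path of }\Gamma_i\text{ starts in }B]=e^{-w(B)}.\tag{4}
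$$

We now wake the subtrees in two waves. Whenever we choose a path, we do so by a fixed rule that uses only what has been revealed.

*First wave.* Reveal the paths of $\Gamma_2,\dots,\Gamma_d$ that start at $v$. Let $I$ consist of $1$ and those $i\ge2$ for which $\Gamma_i$ has such a path. For each $i\in I\setminus\{1\}$, choose one of these paths and let $\xi_i$ be the ray from $v_i$ given by (b). By (4),
$$
K:=|I|-1\sim\operatorname{Bin}(d-1,\,1-e^{-m}).
$$
Given what has been revealed, the weights $X(\xi_i)$, $i\in I$, are independent copies of $X$. Now reveal $\Pi_{v_i}$ for $i\in I$, and set
$$
B=\bigcup_{i\in I}A(\xi_i),\qquad Z=e^{-w(B)}=\prod_{i\in I}e^{-X(\xi_i)/d}.
$$
For $1\le r\le d$, Jensen's inequality gives $\mathbf Ee^{-rX/d}\le(\mathbf Ee^{-X})^{r/d}=b^r$. Therefore
$$
\mathbf E[Z^r\mid K]\le\bigl(b^{K+1}\bigr)^r,\qquad 1\le r\le d.\tag{5}
$$

*Second wave.* Reveal the remaining paths of $\Gamma_2,\dots,\Gamma_d$. Let $J$ be the set of $i\notin I$ for which some path of $\Gamma_i$ starts in $B$. Since $v\notin B$, (4) shows that, given the first wave, each of the $d-1-K$ indices outside $I$ belongs to $J$ independently with probability $1-Z$. For $i\in J$, choose such a path and let $\xi_i$ be the ray from $v_i$ given by (b). The processes $\Pi_{v_i}$, $i\in J$, are still unrevealed. So, given everything revealed so far, the weights $X(\xi_i)$, $i\in J$, are independent copies of $X$.

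*Conclusion.* If $A(\xi)$ contains $\xi_i$, then it contains $A(\xi_i)$, because $\Pi_{v_i}\subseteq\Pi_v$. It contains $v$ and the rays $\xi_i$ for $i\in I$, hence $B$, and hence the rays $\xi_i$ for $i\in J$. The sets $\{v\}$ and $A(\xi_i)$, $i\in I\cup J$, are disjoint, so
$$
X(\xi)\ge m+w(B)+\frac1d\sum_{i\in J}X(\xi_i).
$$
Apply $t\mapsto e^{-t}$ and take expectations, using $\mathbf Ee^{-X/d}\le b$ for each $i\in J$:
$$
b^d\le e^{-m}\,\mathbf E\bigl[Z\,b^{|J|}\bigr]
= e^{-m}\,\mathbf E\Bigl[Z\bigl(b+(1-b)Z\bigr)^{d-1-K}\Bigr].
$$
Given $K$, the last integrand is a polynomial in $Z$ of degree at most $d$ with nonnegative coefficients. By (5), replacing $Z$ with $b^{K+1}$ can only increase its expectation. Thus
$$
b^d\le e^{-m}\,\mathbf E\Bigl[b^{K+1}\bigl(b+(1-b)b^{K+1}\bigr)^{d-1-K}\Bigr]
=e^{-m}\,b^d\,\mathbf E\Bigl[\bigl(1+(1-b)b^{K}\bigr)^{d-1-K}\Bigr].
$$
Dividing by $b^d$ gives (2). $\square$

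### 2.3. Comparison to earlier proofs

The closest arguments are those of [3] and [5], whose scheme is adapted to biased walks in [1]. They work with the law of the number of visits to the root and have four steps:

1. Couple the model with one in which frogs do not backtrack.
2. Relate the law of the number of visits to a monotone operator, defined by an auxiliary particle system on a star graph.
3. Show that the image of $\operatorname{Poi}(\lambda)$ under this operator dominates $\operatorname{Poi}(\lambda+\epsilon)$, uniformly in $\lambda$. This is done by an explicit coupling in [3] and by a criterion of Misra, Singh and Harner [8] in [5].
4. Iterate.

The linear bound in [5] also needs a case split, Hoeffding's inequality and the tuning of two constants.

Several of our ingredients come from this literature. The recursion over one level of the tree and the division into two waves are from [3]. Letting the subtrees woken from $v$ help to wake the others is the improvement made in [5]. The quantity $\mathbf Ee^{-X}$ is the one tested by the criterion of [8], which is itself proved by Jensen's inequality. Weighting visited vertices by hitting probabilities is central to [6, 7]. Our rays play the role of the nonbacktracking paths of [4]. Bootstrapping was avoided in a different way in [2], by a second moment argument for strongly biased frogs on the binary tree.

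The simplification comes from building $A(\xi)$ only out of frogs that never leave the subtree, and running the recursion on its weight. Self-similarity is then a symmetry of the tree, and all the independence we need is that of a Poisson process on disjoint sets. This removes the coupling and the operator. Jensen's inequality then bounds $\mathbf Ee^{-X}$ in terms of itself, so there are no distributions to compare and nothing to iterate.

We have not optimized the constant for small $d$. For $d=2$, better bounds appear in [3, 5].

## 3. Transience

We use the exponential weight function of [3, Proposition 15], with a first moment bound in place of martingale convergence.

**Proposition 6.** *If $\mu<(d-1)^2/(4d)$, then the expected number of visits to the root is finite. In particular, the frog model on $\mathbb T_d$ is a.s. transient.*

*Proof.* Let $\theta=2/(d+1)$ and $a=(1+\mu)\theta/(d+1)$. The hypothesis says exactly that $da<1/2$. Give an awake frog at $x$ the weight $\theta^{|x|}$, and let $W_n$ be the total weight at time $n$.

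Condition on the process up to time $n$. A step toward the root wakes nobody, since the visited set is connected and contains the root. A step away from the root wakes at most $\mu$ frogs on average. So a frog at $x\ne\varnothing$, together with the frogs woken where it lands, has expected weight at time $n+1$ at most $\theta^{|x|}\rho$, where
$$
\rho=\frac{1}{(d+1)\theta}+\frac{d(1+\mu)\theta}{d+1}=\frac12+da<1 .
$$
For a frog at the root, the corresponding bound is $(1+\mu)\theta=a+da\le\rho$.

Hence $\mathbf EW_{n+1}\le\rho\,\mathbf EW_n$, and so $\mathbf EW_n\le\rho^n$. Each frog at the root has weight $1$, so the expected number of visits to the root is at most $\sum_{n\ge0}\rho^n<\infty$. $\square$

## Appendix

The following lemma, with $n=d-1$, is (3).

**Lemma 7.** *If $0<b\le1$ and $K\sim\operatorname{Bin}(n,1/2)$, then $\mathbf E\bigl[(1+(1-b)b^K)^{n-K}\bigr]<2$.*

*Proof.* With $t=b^K\in(0,1]$, we have $1+(1-b)t=(1-t)\cdot1+t(2-b)$. By convexity of $s\mapsto s^{n-K}$,
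$$
\bigl(1+(1-b)b^K\bigr)^{n-K}\le 1-t+t(2-b)^{n-K}<1+b^K(2-b)^{n-K}.
$$
By the binomial theorem, $\mathbf E\bigl[b^K(2-b)^{n-K}\bigr]=2^{-n}\bigl(b+(2-b)\bigr)^n=1$. $\square$
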